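\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{U^\star}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tr}{\textsc{Truthful}}

\title{Budget-Feasible Mechanisms for Large Markets:\\
A Short Proof of the Optimal $1-1/e$ Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer with a limited budget wants to hire workers whose costs are private. Anari, Goel and Nikzad showed that when every cost is small relative to the budget, a mechanism with a logarithmic allocation rule obtains a $1-1/e$ fraction of the optimal utility, and that no truthful mechanism does better. We give a short, self-contained proof of both statements. Their mechanism quotes a personal rate to each worker. Our observation is that any one of these rates, if quoted to everybody, would spend the whole budget up to a single worker's cost. Applied to the largest rate, this gives budget feasibility. Applied to the smallest, it gives the ratio $(1-1/e)(1-\theta)$ for arbitrary additive utilities, where $\theta$ is the largest cost divided by the budget. The matching impossibility result takes one integration, and it covers divisible and indivisible items together.
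\end{abstract}

\section{Introduction}

A requester on a crowdsourcing platform knows what each worker's help is worth to her, but not what it costs the worker. If she offers too little, workers stay away; if she offers too much, her budget runs out early. Singer \cite{Singer} turned this pricing problem into a question of mechanism design: how much of the full-information optimum can be guaranteed by a truthful mechanism whose payments fit in the budget?

For large markets the answer is $1-1/e$, by a theorem of Anari, Goel and Nikzad \cite{AGN}. Their mechanism is easy to state, but its analysis is indirect. They first study a non-truthful mechanism with one common rate. They then show that the personal rates of the truthful mechanism are close to that rate. Since close rates need not give close allocations, they split the sellers at a threshold and control the two groups by different arguments. \emph{Can the truthful mechanism be analyzed directly?}

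We show that it can, by measuring each personal rate by the money it would spend. This removes the non-truthful mechanism, the comparison of rates and the split into groups.

\subsection{The Model}

There are $n$ sellers and a buyer with budget $B>0$. Seller $i$ has one item, with a public utility $u_i>0$ and a private cost $c_i\ge0$. From the reported costs, a mechanism chooses a fraction $x_i$ to buy from each seller and a payment $p_i\ge0$. We have $x_i\in[0,1]$ for \emph{divisible} items and $x_i\in\{0,1\}$ for \emph{indivisible} ones. The buyer's utility is $U=\sum_i u_ix_i$, and seller $i$'s profit is $p_i-c_ix_i$. We require three properties.
\begin{enumerate}
\item \emph{Budget feasibility:} $\sum_i p_i\le B$ for all reports.
\item \emph{Individual rationality:} a seller who reports her true cost has nonnegative profit.
\item \emph{Truthfulness:} whatever the others report, the true cost maximizes her profit.
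\end{enumerate}
The benchmark $\opt$ is the largest value of $\sum_i u_iy_i$ over allocations $y$ with $\sum_i c_iy_i\le B$. Items are divisible unless we say otherwise, and mechanisms are assumed measurable.

\paragraph{The Large Market Assumption.}
The \emph{largeness ratio} of an instance is $\theta=\max_i c_i/B$. The approximation ratio of a mechanism in large markets is the limit, as $\theta_0\to0$, of the infimum of $U/\opt$ over instances with $\theta\le\theta_0$. An alternative assumption, also from \cite{AGN}, uses $\max_i u_i/\opt$ in place of $\theta$. Our first two results hold under either one.

\subsection{Our Results}

\begin{enumerate}
\item The mechanism of \cite{AGN} obtains at least $(1-1/e)(1-\theta)\opt$ for arbitrary additive utilities (Section~\ref{sec.optimal}). The bound in \cite{AGN} has the same limit as $\theta\to0$. It is $(1-1/e)(1-6\theta/5)\opt$ for equal utilities, and it involves an auxiliary threshold in general.
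\item No mechanism has a ratio above $1-1/e$ in large markets, even if it is randomized and has the three properties only in expectation (Section~\ref{sec.hardness}).
\item For indivisible items, a randomized version comes arbitrarily close to $1-1/e$ in large markets, and it has the three properties for every outcome of its coins (Appendix~\ref{sec.indivisible}).
\end{enumerate}
The first two items make up the main theorem of \cite{AGN}. We do not treat that paper's separate results on submodular utilities.

\subsection{Related Work}

The closest work is \cite{AGN}. The mechanism, the logarithmic rule and the hard distribution are all taken from there, and so are several ingredients of our analysis. The identity in our Lemma~\ref{lem.identity} appears in their Appendix~D and is a form of their Lemma~3. Their Appendix~A notes that lowering a cost to zero raises the payment by at most that cost, and uses this to compare rates. Their proof for equal utilities looks at the spending at the smallest rate. Our contribution is to combine these ingredients through the two-sided bound of Lemma~\ref{lem.spend}, after which the rest of their analysis is unnecessary. Our comparisons refer to the arXiv text of \cite{AGN}; we have not been able to consult the text of the journal version \cite{AGN18}.

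Rubinstein and Zhao \cite{RZ} reach $1-1/e$ with a different mechanism, which also does better on many instances. Their analysis uses an exchange argument, random sampling and a discretization of the allocation rules. Without the large market assumption, the additive problem is studied in \cite{Singer,CGL,GJLZ}. For recent progress on richer utility functions, see \cite{ABLMVZ}.

Our proof of the impossibility result is Myerson's virtual cost calculation \cite{Myerson}, which Balkanski and Hartline \cite{BH} use for budget-feasible procurement in the Bayesian setting. It replaces the two reductions to posted prices in \cite{AGN}. For indivisible items we shrink the budget and appeal to concentration, as in \cite{BH}. The view of the rule as an exponential price schedule resembles the analysis of \textsc{Ranking} by Eden, Feldman, Fiat and Segal \cite{EFFS}.

\subsection{Roadmap}

Section~\ref{sec.approach} describes allocation rules as price schedules. Section~\ref{sec.class} defines the mechanisms and proves the spending bound. Sections~\ref{sec.optimal} and~\ref{sec.hardness} prove the two halves of the main theorem. No result from earlier work is assumed.

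\section{Our Approach}\label{sec.approach}

\subsection{Allocation Rules and Payments}

\begin{definition}
A \emph{standard allocation rule} is a nonincreasing function $f:[0,\infty)\to[0,1]$ with $f(0)=1$ and $f(e-1)=0$. Its \emph{price schedule} is its inverse, $g(t)=\sup\{z: f(z)\ge t\}$ for $t\in(0,1]$.
\end{definition}

At \emph{rate} $r>0$, seller $i$ sells the fraction $x_i(r)$ and receives $p_i(r)$, where
\[
x_i(r)=f\Big(\frac{c_i}{ru_i}\Big),\qquad p_i(r)=\int_0^{x_i(r)} ru_i\,g(t)\dd t .
\]
This equals the Myerson payment $c_ix_i(r)+\int_{c_i}^\infty f(z/(ru_i))\dd z$ used in \cite{AGN}, since both are the area under the graph of $z\mapsto\min\{x_i(r),f(z/(ru_i))\}$.

Think of the item as cut into slices $t\in(0,1]$, with the unit price $ru_ig(t)$ offered for slice $t$. By the definition of $g$,
\begin{equation}\label{eq.slices}
ru_ig(t)\ge c_i\quad\text{for } t\le x_i(r),\qquad\qquad
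ru_ig(t)\le c_i\quad\text{for } t> x_i(r).
\end{equation}
So the seller parts with the slices whose price covers her cost, and keeps the others. Let
\[
T(r)=\sum_j p_j(r)
\]
be the total spending when everybody is quoted the rate $r$. Both $x_i(r)$ and $p_i(r)$ are nondecreasing in $r$ and nonincreasing in $c_i$. In particular, $T$ is nondecreasing.

\subsection{Example}

Take $f(z)=\ln(e-z)$ on $[0,e-1]$, and let all costs and utilities be $1$, so that $\theta=1/B$. As $n\to\infty$ with $B$ fixed, the rate that spends exactly $B$ decreases to $1/(e-1)$. For large $n$, multiplying this rate by $1-\theta$ therefore makes every seller refuse every slice. So knowing a rate up to a factor $1-\theta$ says nothing about the utility it brings. We will see that knowing its \emph{spending} up to this factor is enough.

\section{A Class of Truthful Mechanisms and What Their Rates Spend}\label{sec.class}

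Each seller is quoted the common rate that would exhaust the budget if her own cost were zero.

\paragraph{Mechanism $\Tr(f)$ \cite{AGN}.}
For each seller $i$, let $r_i$ be the solution $r$ of
\begin{equation}\label{eq.rate}
\int_0^1 ru_i\,g(t)\dd t+\sum_{j\ne i}p_j(r)=B.
\end{equation}
Buy the fraction $x_i(r_i)$ from her and pay her $p_i(r_i)$.

\medskip
For continuous $f$, the left side of \eqref{eq.rate} increases continuously and strictly from $0$ to $\infty$, so $r_i$ is well defined.\footnote{If $f$ is discontinuous, the left side may jump over $B$. The mechanism then uses a rate, determined by the other sellers' reports, at which the left side is at most $B$. We still have $T(r_i)\le B$, so Lemma~\ref{lem.feasible} holds as written. Nothing else is needed about such rules.} The following lemma drives the whole analysis.

\begin{lemma}\label{lem.spend}
For every seller $i$ we have $B-c_i\le T(r_i)\le B$.
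\end{lemma}
\begin{proof}
By \eqref{eq.rate}, the difference $B-T(r_i)$ is the price of the slices that seller $i$ keeps:
\[
B-T(r_i)=\int_{x_i(r_i)}^1 r_iu_i\,g(t)\dd t .
\]
By \eqref{eq.slices}, the integrand lies between $0$ and $c_i$.
\end{proof}

\begin{lemma}\label{lem.feasible}
For every standard allocation rule $f$, the mechanism $\Tr(f)$ is individually rational, truthful and budget feasible.
\end{lemma}
\begin{proof}
Seller $i$'s report does not affect $r_i$. If her report leads her to sell a fraction $x$, her profit is $\int_0^x(r_iu_ig(t)-c_i)\dd t$. By \eqref{eq.slices}, the true report maximizes this over all $x\in[0,1]$, including $x=0$. This gives truthfulness and individual rationality. Finally, $\sum_i p_i(r_i)\le T(\max_i r_i)\le B$ by Lemma~\ref{lem.spend}.
\end{proof}

\section{The Logarithmic Rule Is $(1-1/e)$-Approximate and Optimal}\label{sec.optimal}

Write $\mathcal{R}_f$ for the approximation ratio of $\Tr(f)$ in large markets.

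\begin{theorem}\label{thm.main}
Let $f(z)=\ln(e-z)$ for $z\le e-1$, and $f(z)=0$ otherwise. On every instance, $\Tr(f)$ obtains utility
\begin{equation}\label{eq.main}
U\ge(1-1/e)(1-\theta)\,\opt .
\end{equation}
Moreover, $\mathcal{R}_f=1-1/e$, and $\mathcal{R}_h\le1-1/e$ for every standard allocation rule $h$.
\end{theorem}

We prove \eqref{eq.main} here. The remaining assertions follow from it, Lemma~\ref{lem.feasible} and Theorem~\ref{thm.hardness} in the next section. The price schedule of the logarithmic rule is $g(t)=e-e^t$. We write $a^+=\max\{a,0\}$.

\begin{lemma}\label{lem.identity}
For every seller $i$ and every rate $r$,
\[
e\,r\,u_i\,x_i(r)=p_i(r)+\big((e-1)ru_i-c_i\big)^+ .
\]
\end{lemma}
\begin{proof}
We have $e\,r\,u_ix_i(r)-p_i(r)=ru_i\int_0^{x_i(r)}e^t\dd t=ru_i\,(e^{x_i(r)}-1)$. By the definition of $f$, $e^{x_i(r)}=\max\{e-c_i/(ru_i),\,1\}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq.main}]
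We may assume $\theta\le1$. Let $r=\min_i r_i$, and let $y$ be an optimal allocation multiplied by $1-\theta$. By Lemma~\ref{lem.spend},
\[
T(r)\ge(1-\theta)B\ge\sum_i c_iy_i .
\]
Seller $i$ sells at least $x_i(r)$, and $a^+\ge y_ia$ for every real $a$. Summing Lemma~\ref{lem.identity} over the sellers therefore gives
\begin{equation}\label{eq.sum}
e\,r\,U\;\ge\;T(r)+\sum_i y_i\big((e-1)ru_i-c_i\big).
\end{equation}
The right side is at least $(e-1)r\sum_i u_iy_i=(e-1)r(1-\theta)\opt$. Divide by $er$.
\end{proof}

\begin{remark}
The same mechanism works under the alternative assumption. Let $u_{\max}=\max_i u_i$. Since $\int_0^1g=1$, the integral in the proof of Lemma~\ref{lem.spend} is also at most $r_iu_i$, so $T(r)\ge B-ru_{\max}$. Taking $y$ in \eqref{eq.sum} to be an optimal allocation gives $U\ge(1-1/e)\opt-u_{\max}/e$.
\end{remark}

\section{Impossibility Result: No Mechanism Beats $1-1/e$}\label{sec.hardness}

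In this section items may be divisible or indivisible. Mechanisms may be randomized, and they need the three properties only in expectation over their coins.

\paragraph{Proof Outline.}
We draw the costs from a distribution under which the optimum can afford every item. Under this distribution, a truthful mechanism gets an expected $1/e$ from each seller for free, and it pays at least $e$ per unit for anything more.

\paragraph{The Hardness Instance.}
All utilities are $1$. The costs are independent, with distribution function
\[
F(z)=\frac1{e-z}\qquad(0\le z\le e-1).
\]
This distribution has an atom of mass $1/e$ at $0$. Its density on $(0,e-1)$ satisfies $F(z)=(e-z)F'(z)$, and its mean is $\int_0^{e-1}(1-F(z))\dd z=e-2$.

\begin{lemma}\label{lem.oneseller}
Let $x:[0,e-1]\to[0,1]$ and $p:[0,e-1]\to\mathbb{R}$ satisfy
\[
p(c)-c\,x(c)\ge\max\{0,\;p(z)-c\,x(z)\}\qquad\text{for all }c,z\in[0,e-1].
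\]
If $c$ is drawn from $F$, then $e\,\E[x(c)]\le\E[p(c)]+1$.
\end{lemma}
\begin{proof}
Let $s(c)=p(c)-c\,x(c)$. The hypothesis says that $s\ge0$ and $s(c)\ge s(z)-x(z)(c-z)$. So $s$ is convex and Lipschitz, with $s'=-x$ almost everywhere, and hence $s(c)\ge\int_c^{e-1}x(z)\dd z$. Taking expectations and exchanging the integrals,
\[
\E[s(c)]\ge\int_0^{e-1}x(z)F(z)\dd z=\int_0^{e-1}(e-z)\,x(z)F'(z)\dd z=\E[(e-c)\,x(c)]-x(0).
\]
The last term removes the contribution of the atom. Add $\E[c\,x(c)]$ to both sides and use $x(0)\le1$.
\end{proof}

\begin{theorem}\label{thm.hardness}
No individually rational, truthful and budget-feasible mechanism has approximation ratio above $1-1/e$ in large markets.
\end{theorem}
\begin{proof}
Fix $\epsilon>0$, and take $n$ sellers as above with $B=(e-2+\epsilon)n$. For every realization of the costs, $\theta\le(e-1)/B$ and $\opt\ge\min\{n,\lfloor B/(e-1)\rfloor\}$. So the market is large in both senses as $n\to\infty$.

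Fix a seller. Let $x(c)$ and $p(c)$ be her expected allocation and payment when she reports $c$, averaged over the other costs and the coins. By truthfulness and individual rationality, Lemma~\ref{lem.oneseller} applies to them. Summing over the sellers and using budget feasibility,
\[
\E[U]\le\frac{B+n}{e}=\Big(1-\frac1e+\frac\epsilon e\Big)n .
\]
By the weak law of large numbers, $\sum_i c_i\le B$ with probability $1-o(1)$, and in that case $\opt=n$. Thus $\E[\opt]\ge(1-o(1))n$. It follows that at some cost vector the mechanism's expected utility is at most $(1-1/e+\epsilon/e+o(1))\opt$. Let $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

This completes the proof of Theorem~\ref{thm.main}.

\section{Conclusion}

The guarantee of the logarithmic mechanism rests on two facts: every personal rate nearly exhausts the budget, and a single identity converts spending into utility. The argument loses a factor $1-\theta$, and we have not tried to find the best possible ratio for a fixed $\theta$.

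\appendix
\section{Indivisible Items}\label{sec.indivisible}

In \cite{AGN}, indivisible items are handled by slightly reducing the budget and rounding the fractional solution inside a polytope, which gives truthfulness in expectation. The price schedule suggests a more direct method: choose one slice at random and offer its price for the whole item.

\paragraph{The Mechanism.}
Fix $0<\epsilon<1/4$, and let $f$ and $g(t)=e-e^t$ be as in Section~\ref{sec.optimal}.
\begin{enumerate}
\item Compute the rates $r_i$ of $\Tr(f)$ for the budget $(1-2\epsilon)B$.
\item Draw independent uniform $t_i\in(0,1]$, and set $\pi_i=\min\{r_iu_ig(t_i),\,\epsilon^3B\}$.
\item Let $A=\{i:c_i\le\pi_i\}$. If $\sum_{i\in A}\pi_i\le B$, the winners are the sellers in $A$. Otherwise nobody wins.
\item Pay each winner the supremum of the reports with which she would win, keeping the other reports and all the $t_j$ fixed. Losers are paid nothing.
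\end{enumerate}

\begin{theorem}
For every outcome of its coins, this mechanism is individually rational, truthful and budget feasible. If $\theta\le\epsilon^3$, its expected utility is at least $(1-1/e)(1-4\epsilon)\opt$.
\end{theorem}
\begin{proof}
Fix the coins, and suppose that a winner $i$ lowers her report. Her own price $\pi_i$ does not change. For $j\ne i$, the left side of the equation \eqref{eq.rate} defining $r_j$ can only rise, so $r_j$ and $\pi_j$ can only fall. Hence $i$ stays in $A$, nobody joins $A$, and $i$ still wins. Her winning reports therefore form an interval starting at $0$. Paying her its supremum is individually rational and truthful. This payment is at most $\pi_i$, so step~3 ensures budget feasibility.

Now let $\theta\le\epsilon^3$, so that the cap in step~2 is at least every cost. Up to a null event, $i\in A$ exactly when $t_i\le x_i(r_i)$. Set $Z_j=\pi_j$ for $j\in A$ and $Z_j=0$ otherwise. These variables are independent, lie in $[0,\epsilon^3B]$, and satisfy $\E[Z_j]\le p_j(r_j)$. By Lemma~\ref{lem.feasible}, the sum $\sum_{j\ne i}Z_j$ has mean at most $(1-2\epsilon)B$, and hence variance at most $\epsilon^3B^2$. By Chebyshev's inequality, it is at most $(1-\epsilon)B$ with probability at least $1-\epsilon$. This event is independent of $t_i$, and $\pi_i\le\epsilon B$. So seller $i$ wins with probability at least $(1-\epsilon)x_i(r_i)$.

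With the budget $(1-2\epsilon)B$, the largeness ratio is $\theta/(1-2\epsilon)$ and the fractional optimum is at least $(1-2\epsilon)\opt$. By \eqref{eq.main},
\[
\E[U]\ge(1-\epsilon)\sum_i u_ix_i(r_i)\ge(1-\epsilon)(1-1/e)(1-2\epsilon-\theta)\opt\ge(1-1/e)(1-4\epsilon)\opt.\qedhere
\]
\end{proof}

\end{document}
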